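\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\cA}{{\it c}\mathscr A}
\newcommand{\ccA}[1]{\overline{\cA(#1)}}
\newcommand{\pls}{\mathscr P^\infty}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\ini}{in}
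\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ch}{SS}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Phase limit sets of mixed discriminants and resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension, and also for defective configurations, we show that the phase limit set of a
reduced discriminant is a union of prisms over the coamoebas of its restrictions to hyperplanes.
Nisse and Sottile conjectured that in dimensions three and higher the phase limit set of a
discriminant hypersurface is its whole closed coamoeba. We prove this whenever certain obstructing
flats lie in one hyperplane. It follows for the mixed discriminant of any system that has one
full-dimensional Newton polytope and is not linear in any variable. We also prove it for sparse
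resultants. The general conjecture remains open.
\end{abstract}

\maketitle

\section*{Introduction}

The coamoeba of a subvariety of a complex torus is its image under the argument map. Its closure is
obtained by adjoining the phase limit set, which is the union of the coamoebas of the initial
varieties~\cite{Jo,NS13}. Coamoebas of reduced $A$-discriminants $D_B\subset(\CC^\times)^d$ are of
interest through their connection with Mellin--Barnes integrals. For $d=2$ they were determined by
Nilsson and Passare~\cite{NP}, with a second proof by Passare and Sottile~\cite{PS}.

Nisse and Sottile~\cite{NS24} took up the case $d\geq3$, using the hyperplane arrangement of the Gale
dual $B$. They indexed the $d$-dimensional strata of the phase limit set by essential flacets, and
showed that non-splitting flats give strata that are prisms. They could compare the two kinds of flats
only for $d=3$, where they concluded that the phase limit set is a union of prisms over planar
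discriminant coamoebas~\cite[Thm.~4.2]{NS24}. They conjectured~\cite[Conj.~4.1]{NS24} that for
$d\geq3$ and $A$ nondefective the closed coamoeba equals the phase limit set,
\begin{equation}\tag{$*$}\label{Eq:conj}
   \ccA{D_B}\ =\ \pls(D_B)\,,
\end{equation}
so that their prisms would describe the closed coamoeba itself.

We first remove the restriction $d=3$. In every dimension the phase limit set is the union of the
prisms of the non-splitting \emph{hyperplanes} (Theorem~\ref{Th:prisms}). No other flat is needed, and
there is a similar statement when $A$ is defective.

Our main results concern~\eqref{Eq:conj}. The difficulty lies with Cayley configurations, whose
discriminants are the mixed discriminants of systems of polynomials~\cite{CCDDS} and the sparse
resultants~\cite{GKZ}. For these, the coamoeba of the discriminant of a face need not lie in
$\pls(D_B)$. We single out the flats where this matters, and prove~\eqref{Eq:conj} if one suitable
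hyperplane contains all of them (Theorem~\ref{Th:main}). The hypothesis concerns a single affine chart
of the toric variety of $A$, and the singularities outside that chart are arbitrary. We
deduce~\eqref{Eq:conj} for any system in which one Newton polytope is full-dimensional, unless all the
polytopes have width at most one in a common direction (Theorem~\ref{Th:mixed}). A different argument
gives it for sparse resultants (Corollary~\ref{C:resultant}). In all these cases the closed coamoeba
is the union of the prisms of Theorem~\ref{Th:prisms}. We do not settle the conjecture in general;
Remark~\ref{R:open} says what is left.

The proof follows the arguments of the roots of the discriminant in one variable. The only real
tangent hyperplanes of $D_B$ lie over finitely many cosets of subtori, and this yields a maximum
principle for plurisubharmonic functions built from those arguments. We construct such functions from
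vanishing cycles, in the manner of the minimax values of Morse theory. The vanishing cycles come from
the Fourier transform of a perverse sheaf, whose relation to projective duality is due to
Brylinski~\cite{Br}. The passage from infinity to the interior is modeled on Hartogs' theorem.

Section~\ref{S:background} fixes notation and treats the fibers of the Horn--Kapranov map.
Section~\ref{S:prisms} describes the phase limit set. Section~\ref{S:max} contains the maximum
principle and its combination with vanishing cycles, and Section~\ref{S:main} applies these to
discriminants.

\section{Coamoebas and the Horn--Kapranov map}\label{S:background}

Let $T=(\CC^\times)^d$ and $\TT^d=\RR^d/2\pi\ZZ^d$. The \emph{coamoeba} $\cA(Y)$ of a subvariety
$Y\subset T$ is its image under $\Arg\colon T\to\TT^d$. The \emph{phase limit set} $\pls(Y)$ consists of
the limits of $\Arg(p_j)$ for sequences $p_j\in Y$ that leave every compact subset of $T$. It is closed,
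$\ccA Y=\cA(Y)\cup\pls(Y)$, and the part of $Y$ over a compact subset of $\TT^d\sm\pls(Y)$ is compact.

For $w\in\ZZ^d$, the \emph{initial variety} $\ini_wY$ is the set of limits in $T$ of sequences
$t_j^{-w}p_j$ with $p_j\in Y$ and $t_j\to0$. If $Y$ is irreducible, then $\ini_wY$ is empty or of pure
dimension $\dim Y$.

\begin{proposition}[{\cite[Thm.~1]{NS13}}]\label{P:NS}
 We have $\pls(Y)=\bigcup_{w\neq0}\cA(\ini_wY)$.
\end{proposition}

Let $B\subset\ZZ^d$ be a finite multiset of nonzero vectors spanning $\QQ^d$. Its elements are
cocharacters of $T$ and linear forms on $V=\CC^d$. Logarithmic coordinates identify $V$ with each
cotangent space of $T$. For $F\subset B$, let $T_F$ be the subtorus generated by $F$, and set
\[
   b_F\ :=\ \sum_{b\in F}b\,,\qquad\qquad
   \psi_F(y)\ :=\ \prod_{b\in F}\langle b,y\rangle^{b}\ \in\ T_F\,.
\]
Let $D_F$ be the closure of the image of the rational map $\psi_F$. We call $F$ \emph{balanced} if
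$b_F=0$, and \emph{dominant} if $D_F=T_F$. If $F$ is nonempty and balanced, then $\psi_F$ is homogeneous
of degree zero, so $\dim D_F<\rank F$. Unless stated otherwise, $B$ is balanced. Then $\psi_B$ is the
Horn--Kapranov map~\cite{Ka} and $D_B$ is the \emph{reduced discriminant}. It is \emph{nondefective},
as is $B$, if it is a hypersurface.

A \emph{flat} $F$ is the set of all $b\in B$ vanishing at some point of $V$. Its zero set $L\subset V$ is
also called a flat, and $F$ and $L$ will always correspond in this way. The image of $B\sm F$ in the
cocharacter lattice of $T/T_F$ is the \emph{restriction} $B|_L$. Write $\pr_L$ for the projection
$T\to T/T_F$ and for the induced map of compact tori, and set
\[
   C_L\ :=\ \pr_L^{-1}(D_{B|_L})\ =\ \overline{T_F\cdot\psi_{B\sm F}(L)}\,.
\]
Thus $C_V=D_B$, and $\ccA{C_L}=\pr_L^{-1}\bigl(\ccA{D_{B|_L}}\bigr)$ is the \emph{prism} of $L$.
Along $L$ we have $\langle d\log\psi_{B\sm F}(y),y\rangle=\sum_{b\notin F}d\langle b,y\rangle=0$. This is
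Kapranov's observation:
\begin{equation}\label{Eq:conormal}
   \text{a general $y\in L$ is conormal to $C_L$ at the points of $T_F\cdot\psi_{B\sm F}(y)$.}
\end{equation}
In particular, $C_L\neq T$ if $L\neq0$, and $D_B$ is not invariant under any subtorus of positive
dimension.

By a \emph{hyperplane} we mean a flat $H$ of codimension one. The corresponding $F$ is a class of
parallel vectors, and we write $b_H$ for $b_F$. This class is dominant if $b_H\neq0$, and $\psi_F$ is
constant if $b_H=0$.

\begin{remark}\label{R:normalize}
 Deleting a balanced set of parallel vectors only translates $D_B$. Replacing $\ZZ^d$ by the lattice
 generated by $B$ replaces $D_B$ by a variety that maps onto it under an isogeny, and an isogeny
 carries closed coamoebas and phase limit sets onto those of the image. So we may make both changes
 when proving~\eqref{Eq:conj}.\hfill$\diamond$
\end{remark}

The next lemma is the linearity of contact loci in projective duality, for sets that need not be
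balanced. Related decompositions appear in~\cite{CC,FI}.

\begin{lemma}\label{L:fibers}
 Let $F$ be a flat, and let $F^0$ consist of those $b\in F$ for which $D_F$ is invariant under
 $T_{\{b\}}$. For general $y\in V$ there is a $v\in V$ with the following properties.
 \begin{enumerate}
  \item $F^0=\{b\in F\mid\langle b,v\rangle=0\}$. In particular $F^0$ is a flat.
  \item For each $\mu\neq0$, the flat $\{b\in F\mid\langle b,v\rangle=\mu\langle b,y\rangle\}$ is
        balanced. In particular $b_{F^0}=b_F$.
  \item $\psi_F(y)=\psi_{F^0}(y)\,\psi_{F\sm F^0}(v)$.
 \end{enumerate}
\end{lemma}

Note that $F$ is dominant exactly when $F^0=F$.

\begin{proof}
 The Jacobian $J(y)=\sum_{b\in F}bb^{\top}/\langle b,y\rangle$ of $\log\psi_F$ is symmetric. Near a general
 $y$ its image is the tangent space of $D_F$ at the image point, so its kernel is the annihilator of that
 tangent space. The kernel is therefore constant along the fiber through $y$, and this fiber is locally
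 $y+\ker J(y)$. A vector $b$ annihilates $\ker J(y)$ for general $y$ exactly when it is tangent to $D_F$ at
 general points, that is, when $b\in F^0$. So a general $v\in\ker J(y)$ satisfies (1).

 As $\psi_F(y+tv)$ does not depend on $t$, we have
 $\sum_{b\in F}b\,\langle b,v\rangle/\langle b,y+tv\rangle=0$. The residue at $t=-1/\mu$ gives (2). Then
 $F\sm F^0$ is balanced, and letting $t\to\infty$ in $\psi_F(y+tv)$ gives (3).
\end{proof}

\section{The phase limit set of a discriminant}\label{S:prisms}

For a flag of flats $\calF=(\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_k=B)$, let $S_\calF$ be
the closure of the set of products
\[
   \prod_{j=1}^k\psi_{F_j\sm F_{j-1}}(y_j)\,,\qquad\text{where $F_{j-1}$ vanishes at $y_j$.}
\]
This irreducible variety is the closure of the image of an initial variety of the hyperplane
complement~\cite[Lem.~2.5]{NS24}. Write $S_F$ when the flag is $\emptyset\subsetneq F\subsetneq B$. The
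following lemma is in the spirit of~\cite{DFS,NS24}.

\begin{lemma}\label{L:flags}
 Let $B$ be any finite multiset of nonzero integer vectors, balanced or not.
 \begin{enumerate}
  \item If $\calF$ refines $\calG$, then $\dim S_\calF\leq\dim S_\calG$ and
        $\ccA{S_\calF}\subset\ccA{S_\calG}$. Also $S_F\subset\ini_{b_F}D_B$.
  \item Each component of $\ini_wD_B$ equals $S_\calF$ for a flag $\calF$ such that $w$ lies in the span
        of $b_{F_1},\dots,b_{F_k}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 (1) We may assume that $\calF$ arises by inserting $F$ between consecutive flats $F'\subset F''$ of
 $\calG$. If $F'$ vanishes at $y$ and $F$ vanishes at $y'$, and these are otherwise general, then
 \[
   \lim_{t\to0}\ t^{-w}\psi_{F''\sm F'}(y'+ty)\ =\ \psi_{F\sm F'}(y)\,\psi_{F''\sm F}(y')\,,
   \qquad w=b_F-b_{F'}\,.
 \]
 Thus $S_\calF\subset\ini_wS_\calG$, which implies all three claims.

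 (2) Let $p\in\ini_wD_B$. By curve selection there is a vector $y(t)$ of Puiseux series with
 $t^{-w}\psi_B(y(t))\to p$. Let $\omega_1>\dots>\omega_k$ be the orders that occur among the series
 $\langle b,y(t)\rangle$. The $b$ for which the order is at least $\omega_j$ form a flat $F_j$. Let $y_j$ be
 the coefficient of $t^{\omega_j}$ in $y(t)$. Comparing leading terms shows that
 $p=\prod\psi_{F_j\sm F_{j-1}}(y_j)$ and $w=\sum\omega_j(b_{F_j}-b_{F_{j-1}})$. So $\ini_wD_B$ is covered by
 finitely many $S_\calF$ of the required kind. Each of its components lies in one of them, and equals it
 since $\dim S_\calF\leq\dim D_B$.
\end{proof}

A nonempty dominant flat has $b_F\neq0$ and $S_F=C_L$. With Proposition~\ref{P:NS} we obtain the
following.

\begin{corollary}\label{C:dominant}
 If $F$ is a nonempty dominant flat, then $\ccA{C_L}\subset\pls(D_B)$.
\end{corollary}

\begin{theorem}\label{Th:prisms}
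 Let $d\geq2$ and let $B$ be balanced, possibly defective. Then
 \[
    \pls(D_B)\ =\ \bigcup_H\ \pr_H^{-1}\bigl(\ccA{D_{B|_H}}\bigr)\,,
 \]
 the union over the hyperplanes $H$ with $b_H\neq0$ and $\dim D_{B|_H}=\dim D_B-1$.
\end{theorem}

For nondefective $B$ these are the non-splitting hyperplanes of~\cite{NS24}, by the criterion of Curran
and Cattani~\cite{CC} applied to $B|_H$.

\begin{proof}
 Corollary~\ref{C:dominant} gives one inclusion. For the other, call a flat $F$ \emph{full} if $b_F\neq0$
 and $\dim S_F=\dim D_B$. Let $S_\calF$ be a component of $\ini_wD_B$ with $w\neq0$, as in
 Lemma~\ref{L:flags}(2). Some flat $F$ of $\calF$ has $b_F\neq0$. By Lemma~\ref{L:flags}(1), $F$ is full and
 $\ccA{S_\calF}\subset\ccA{S_F}$. So the sets $\ccA{S_F}$ with $F$ full cover $\pls(D_B)$. The full flats of
 rank one are the hyperplanes in the statement, and for them $S_F=C_H$.

 Let $F$ be full of rank at least two. We claim that $S_F\subset S_\calF$ for some flag $\calF$ containing
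 a flat $F'\subsetneq F$ with $b_{F'}\neq0$. If $F$ is not dominant, Lemma~\ref{L:fibers} gives this with
 $F'=F^0$ and $\calF=(\emptyset\subsetneq F^0\subsetneq F\subsetneq B)$. If $F$ is dominant, choose
 $w\in\ZZ F$ not parallel to $b_F$. Then $\ini_wD_F=D_F$. Lemma~\ref{L:flags}(2), applied to the multiset
 $F$, shows that $D_F$ is the variety of a flag in $F$ with a member $F'\neq F$ such that $b_{F'}\neq0$.
 Appending $B$ to this flag gives $\calF$.

 By the claim and Lemma~\ref{L:flags}(1), $F'$ is full and $\ccA{S_F}\subset\ccA{S_{F'}}$. Induction on
 the rank completes the proof.
\end{proof}

\section{A maximum principle for arguments}\label{S:max}

Let $d=n+1\geq2$, and let $X$ be a union of hypersurfaces of the form $C_L$. Fix a basis of $\ZZ^d$, with
logarithmic coordinates $(z,\zeta)\in\CC^n\times\CC$ on $T$. A \emph{box} is a product
$U\times(t_1,t_2)\subset\RR^n\times\RR$, with $U$ an open ball, whose closure maps into
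$\TT^d\sm\pls(X)$. Fix a box and set $\Omega:=\RR^n+iU$.

A \emph{root} over $z\in\Omega$ is a $\zeta$ with $\exp(z,\zeta)\in X$, and its \emph{height} is $\Im\zeta$.
View a reduced equation of $X$ as a polynomial in $e^\zeta$. Its extreme coefficients define initial
varieties of $X$, so they have no zeros in $\Omega$ by Proposition~\ref{P:NS}. Hence the roots are finite
in number modulo $2\pi i$ and vary continuously with $z$. Since the closure of the box misses $\pls(X)$,
there is a closed ball $K\subset\RR^n$ such that
\begin{equation}\label{Eq:gap}
   \text{if $\Re z\notin K$, then no root over $z$ has height in $[t_1,t_2]$.}
\end{equation}
Our aim is to propagate this gap to all of $\Omega$.

\subsection{Selections}
A \emph{selection} is a function, defined on the complement in $\Omega$ of a proper analytic subset, that
is locally the maximum of the heights of finitely many holomorphic roots.

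\begin{lemma}\label{L:max}
 If a selection $g$ satisfies $g\leq t_1$ for $\Re z\notin K$, then $g\leq t_1$ everywhere.
\end{lemma}

\begin{proof}
 The heights over a point $z_0\in\Omega$ form a discrete set, and over a small ball about $z_0$ all heights
 are close to this set. The ball stays connected when an analytic subset is removed, so $g$ is close to
 just one of them. Thus $g$ extends continuously to $\Omega$. The extension is plurisubharmonic, as it is
 so off an analytic subset.

 Let $G(\vartheta):=\max\{t_1,\ \sup_xg(x+i\vartheta)\}$ for $\vartheta\in U$. This is continuous, since only
 $x\in K$ matter. The function $G(\Im z)$ is a continuous supremum of plurisubharmonic functions, so $G$ is
 convex. Suppose that the open set $U'=\{G>t_1\}$ is nonempty.

 Let $\vartheta\in U'$ be a point where $G$ is differentiable, with gradient $\xi$, and choose
 $z_0\in K+i\vartheta$ with $g(z_0)=G(\vartheta)$. On the unit ball, the subharmonic functions
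 \[
    u_\epsilon(z)\ :=\ \epsilon^{-1}\bigl(g(z_0+\epsilon z)-g(z_0)\bigr)-\xi\cdot\Im z
 \]
 satisfy $u_\epsilon(0)=0$ and $u_\epsilon\leq o(1)$. By the mean value inequality they tend to $0$ in
 $L^1$. For subharmonic functions this implies that the gradients tend to $0$ in
 $L^1_{\rm loc}$~\cite[Sect.~3.2]{Ho}. Near almost every point, $g$ is the height of one holomorphic root
 which gives a general point of a component of $X$. We thus find points $z_j\to z_0$ and roots $\zeta_j$ of
 height $g(z_j)$ such that $p_j=\exp(z_j,\zeta_j)$ is a general point of a fixed component $C_L$, and the
 conormal vectors $y_j=(-\partial\zeta/\partial z,1)$ at $p_j$ tend to the real vector $\eta=(-\xi,1)$.

 By~\eqref{Eq:conormal}, $y_j\in L$ and $p_j\in T_F\cdot\psi_{B\sm F}(y_j)$. Let $F'\supset F$ be the proper
 flat of forms vanishing at $\eta$. In $T/T_{F'}$ the points $p_j$ tend to the real point
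 $\psi_{B\sm F'}(\eta)$. Therefore
 \[
    (\vartheta,G(\vartheta))\ \in\ \bigcup_{F'\neq B}\bigl(\pi\ZZ^d+\RR F'\bigr)\,.
 \]
 This union over proper flats is a locally finite union of proper affine subspaces. By continuity it
 contains the whole graph of $G|_{U'}$, so $G$ is affine on some ball $U''\subset U'$. On $\RR^n+iU''$ the
 plurisubharmonic function $g(z)-G(\Im z)$ attains its maximum $0$, and so it vanishes identically. This
 is false for $\Re z\notin K$.
\end{proof}

\begin{corollary}\label{C:dichotomy}
 If $B$ is nondefective, then each component of $\TT^d\sm\pls(D_B)$ is contained in $\cA(D_B)$ or
 disjoint from it.
\end{corollary}

\begin{proof}
 Let $O$ be a component and let $\theta$ lie in the open set $E=O\sm\cA(D_B)$. Consider a segment in $O$
 starting at $\theta$ in a rational direction. Choose the basis so that $\theta=(\vartheta,t_0)$ and the
 segment points in the negative $\Im\zeta$-direction. Take a box for $X=D_B$ which contains the segment and
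 has $U\times\{t_0\}\subset E$. The largest height below $t_0$ is a selection. By~\eqref{Eq:gap} and
 Lemma~\ref{L:max} it is at most $t_1$, so the segment lies in $E$. Any two points of $O$ are joined by a
 chain of such segments, so $E=O$.
\end{proof}

\subsection{Local systems off cylinders}
A \emph{cylinder} is an analytic hypersurface of $\Omega$ that is invariant under translation by a line
$\RR e\subset\RR^n$.

\begin{lemma}\label{L:extend}
 Let $n\geq2$, let $Z\subset\Omega$ be a finite union of cylinders, and let $M$ be a local system of vector
 spaces on $\Omega\sm Z$. Then any local subsystem $\Lambda$ of $M$ that is defined for $\Re z\notin K$
 extends to $\Omega\sm Z$.
\end{lemma}

\begin{proof}
 We omit $Z$ when naming domains. Two subsystems on a connected open set agree if they agree somewhere.
 Choose $w\in\RR^n\sm\{0\}$ orthogonal to none of the directions $e$ of the cylinders, and a smooth convex
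 function $\chi\geq0$ on $U$ that tends to infinity at $\partial U$. Put $h(z)=w\cdot\Re z+\chi(\Im z)$ and
 $\Omega_s=\{h<s\}$. These sets are convex, and they miss $K+iU$ for $s\ll0$. As $n\geq2$, the set
 $\Omega_s\sm(K+iU)$ is connected. So an extension of $\Lambda$ from one $\Omega_s$ to a larger one still
 agrees with $\Lambda$ off $K+iU$. It suffices to show that an extension to $\Omega_s$ continues to some
 $\Omega_{s+\epsilon}$.

 We first extend near a point $p\in\partial\Omega_s$, and we may assume that $p\in Z$. The complex tangent
 hyperplane $\Pi$ of $\partial\Omega_s$ at $p$ contains none of the directions $e$. The tangent cone of a
 cylinder is invariant under $\CC e$, so it cannot contain $\Pi$. Hence there are affine coordinates
 $(u',u_n)$ centered at $p$ whose $u_n$-axis lies in $\Pi$ but not in the tangent cone of $Z$. In a small
 polydisc $P$, the set $Z$ is then defined by a reduced Weierstrass polynomial in $u_n$ whose zeros satisfy
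 $|u_n|\leq C|u'|$. By the Zariski--van Kampen theorem, $\pi_1(P\sm Z)$ is generated by loops in any one
 disc $\{u'\}\times\{|u_n|<2C|u'|\}$ in $P$ on which the zeros are simple. Take $u'=\delta v$, where $v$ is a
 general direction in which $h$ decreases. On this disc $h=s-c\delta+O(\delta^2)$ with $c>0$, so the disc
 lies in $\Omega_s$ for small $\delta>0$. Thus $\pi_1((P\cap\Omega_s)\sm Z)$ maps onto $\pi_1(P\sm Z)$, and
 $\Lambda$ extends to $P$.

 Let $K'$ be the closed $1$-neighborhood of $K$. Cover the compact set $\partial\Omega_s\cap(K'+iU)$ by
 finitely many balls of diameter less than $1$, centered on $\partial\Omega_s$, to which $\Lambda$ extends. If
 two of them meet, then their intersection meets $\Omega_s$ by convexity, so the extensions agree. A ball
 not contained in $K'+iU$ misses $K+iU$, so on it the extension is the original $\Lambda$. We obtain a
 subsystem on the union of $\Omega_s$, the balls, and $\Omega\sm(K'+iU)$. This union contains some
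 $\Omega_{s+\epsilon}$, because $h$ is proper on $K'+iU$.
\end{proof}

\subsection{Selections from vanishing cycles}
We use perverse sheaves $\calK$ with complex coefficients and their singular supports $\Ch(\calK)$, as
in~\cite{KS}. The next proposition needs no hypothesis on $\calK$ over the cylinders.

\begin{proposition}\label{P:gap}
 Let $d\geq3$, let $\calK$ be a perverse sheaf on $T$, and let $Z\subset\Omega$ be a finite union of
 cylinders. Suppose that over $\Omega\sm Z$
 \begin{enumerate}
  \item[(i)] $\calK$ is locally constant off $X$, and
  \item[(ii)] every nonzero covector in $\Ch(\calK)$ has a nonzero $d\zeta$-component.
 \end{enumerate}
 If $\Ch(\calK)$ contains the conormal variety of a component $X_0$ of $X$, then the box does not meet
 $\cA(X_0)$.
\end{proposition}

\begin{proof}
 Suppose that it does. Pull $\calK$ back to $(\Omega\sm Z)\times\CC$. By (ii) each line $\{z\}\times\CC$ is
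 non-characteristic, so the restriction $\calK_z$ to it, shifted by $[-n]$, is
 perverse~\cite[Sect.~10.3]{KS}. Its singular points are roots. The \emph{weight} of a root is the dimension
 of the space of vanishing cycles there. At a general point of $X_0$ this is a multiplicity in the
 characteristic cycle of $\calK$, and so it is positive. Thus some root of positive weight, over some
 $z\in\Omega\sm Z$, has height in $(t_1,t_2)$. We will contradict this.

 \emph{Step 1: a filtered local system.}
 Let $Q\subset\CC$ be a product of two bounded intervals, one half-open and the other open or half-open,
 with no root on its boundary. Then $H^*_c(Q,\calK_z)$ is the cohomology of a closed disc relative to a
 boundary arc. It is therefore concentrated in degree $0$, and its dimension is the total weight of the
 roots in $Q$. As $z$ varies slightly, these spaces form a local system. Indeed, by (i) and (ii) the
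 singular support of $\calK\otimes\CC_{\Omega\times Q}$ has, near this line, no nonzero covector with zero
 $d\zeta$-component, so its direct image is locally constant~\cite[Props.~5.4.4, 5.4.5]{KS}.

 Call $t\in\RR$ \emph{regular} at $z$ if it is not the height of a root. Take $R$ larger than $|\Re\zeta|$
 for all roots, and for regular $t$ set
 \[
   M_z=H^0_c\bigl([-R,R)+i\RR,\ \calK_z\bigr)\,,\qquad
   M_z^{<t}=H^0_c\bigl([-R,R)+i(-\infty,t),\ \calK_z\bigr)\,.
 \]
 Define $M_z^{>t}$ in the same way. These are direct limits of the spaces above, and they do not depend
 on $R$. The exact sequences of compactly supported cohomology show that the $M_z^{<t}$ form an increasing
 filtration of $M_z$, with
 \[
   M_z^{<t}/M_z^{<s}\ =\ H^0_c\bigl([-R,R)+i[s,t),\ \calK_z\bigr)\,.
 \]
 The dimension of this quotient is the total weight $m_z(s,t)$ of the roots with height in $(s,t)$. If $t$
 is regular at $z$, then all of $t+2\pi\ZZ$ is regular on one neighborhood of $z$. Hence the $M_z$ form a
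 local system $M$ on $\Omega\sm Z$, and $M^{<t}$ is a subsystem wherever $t$ is regular. The same holds for
 $M^{>t}$.

 Fix $t_0\in(t_1,t_2)$. By~\eqref{Eq:gap}, $M^{<t_0}$ and $M^{>t_0}$ are subsystems for $\Re z\notin K$.
 Lemma~\ref{L:extend} extends them to subsystems $\Lambda^-$ and $\Lambda^+$ on $\Omega\sm Z$. At every point
 we have $M_z^{<s}\subset\Lambda_z^-\subset M_z^{<t}$ for some $s$ and $t$, since parallel transport preserves
 this property, and similarly for $\Lambda^+$.

 \emph{Step 2: a selection.}
 Set $g(z):=\inf\{t\text{ regular}\mid\Lambda_z^-\subset M_z^{<t}\}$. As $M\neq0$ and the weights are
 periodic, this is finite and is the height of a root. We claim that $g$ is a selection. Let
 $z_0\notin Z$ be a point over which the roots are simple, and let $\zeta_1,\dots,\zeta_r$ be those of height
 $g(z_0)$. Choose regular $s<g(z_0)<t$ with no other height between them, and disjoint small open intervals
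 $J_j$ about the $\Re\zeta_j$. For $z$ near $z_0$ we have a decomposition of local systems
 \[
    M_z^{<t}/M_z^{<s}\ =\ \bigoplus_jH^0_c\bigl(J_j+i[s,t),\ \calK_z\bigr)\,,
 \]
 because the rest of the rectangle contains no root and so has no compactly supported cohomology. For
 $u\in(s,t)$ regular at $z$, the image of $M_z^{<u}$ is the sum of the summands with $\Im\zeta_j(z)<u$.
 Hence $g(z)=\max\Im\zeta_j(z)$, taken over those $j$ for which $\Lambda_z^-$ has a nonzero projection to the
 $j$th summand. This set of indices is nonempty and does not depend on $z$, which proves the claim.

 By~\eqref{Eq:gap} and Lemma~\ref{L:max}, $g\leq t_1$. So $\Lambda_z^-\subset M_z^{<t}$ for all regular
 $t>t_1$, first for general $z$ and then, by local constancy, for all $z\notin Z$. Replacing $\zeta$ by
 $-\zeta$ shows that $\Lambda_z^+\subset M_z^{>t'}$ for all regular $t'<t_2$.

 \emph{Step 3: counting.}
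 For regular $s\ll0$ and $s'\gg0$, the integer
 \[
   \iota(z)\ :=\ m_z(s,s')-\dim\bigl(\Lambda_z^-/M_z^{<s}\bigr)-\dim\bigl(\Lambda_z^+/M_z^{>s'}\bigr)
 \]
 does not depend on $s$ and $s'$ and is locally constant in $z$. It vanishes when $\Re z\notin K$, and hence
 on the connected set $\Omega\sm Z$. For regular $t<t'$ in $(t_1,t_2)$, Step~2 lets us rewrite this as
 \[
   0\ =\ \dim\bigl(M_z^{<t}/\Lambda_z^-\bigr)+m_z(t,t')+\dim\bigl(M_z^{>t'}/\Lambda_z^+\bigr)\,.
 \]
 So $m_z(t,t')=0$, and no root of positive weight has height in $(t_1,t_2)$.
\end{proof}

\section{Coamoebas of discriminants}\label{S:main}

Let $A$ be a finite multiset that generates $\ZZ^m$ and lies in an affine hyperplane, with Gale dual
$B=\{b_a\mid a\in A\}$. Thus $y\mapsto(\langle b_a,y\rangle)_{a\in A}$ identifies $V$ with the space of linear
relations on $A$. Throughout this section $d\geq3$ and $B$ is nondefective.

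\subsection{Obstructing flats}
The affine toric variety $X_A\subset\CC^A$ is a cone. It has one torus orbit for each face $\Gamma$ of $A$,
consisting of its points with support $\Gamma$. Let $\calI$ be its intersection cohomology sheaf. The
singular support of $\calI$ is the union of the conormal varieties of certain orbits, one of which is the
dense orbit. Call their faces \emph{characteristic}; see~\cite{MT} for combinatorial formulas for
characteristic cycles on toric varieties. A proper face is not characteristic if $X_A$ is smooth along its
orbit.

\begin{definition}
 A flat $L$ is \emph{characteristic} if $\{a\mid b_a\notin F\}$ is a characteristic face. It is
 \emph{obstructing} if moreover $2\leq\dim L<d$, the restriction $B|_L$ is nondefective, and $F$ is not
 dominant.\hfill$\diamond$
\end{definition}

\begin{theorem}\label{Th:main}
 Let $H$ be any hyperplane with $b_H\neq0$. Then
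 \[
    \ccA{D_B}\ \subset\ \pls(D_B)\ \cup\ \bigcup_L\ccA{C_L}\,,
 \]
 the union over the obstructing flats $L$ that are not contained in $H$. In particular, if $H$ contains
 every obstructing flat, then~\eqref{Eq:conj} holds, and $\ccA{D_B}$ is the union of the prisms of the
 non-splitting hyperplanes.
\end{theorem}

We first transport $\calI$ to the torus $T$.

\begin{lemma}\label{L:sheaf}
 There is a perverse sheaf $\calK$ on $T$ with the following properties.
 \begin{enumerate}
  \item Apart from the zero section, the components of $\Ch(\calK)$ are the conormal varieties of the
        $C_L$, for the nonzero characteristic flats $L$. These include $D_B$.
  \item If $(p,y)\in\Ch(\calK)$ and $L$ is the smallest flat containing $y$, then $p\in C_L$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The Fourier--Sato transform of the conic sheaf $\calI$ is, up to a shift, a perverse sheaf on the dual
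 space of $\CC^A$. Its singular support consists of the covectors $\pm\sum x_a\,dc_a$ at $c$, for
 $(x,c)\in\Ch(\calI)$; see~\cite[Thm.~5.5.5, Prop.~10.3.18]{KS}. Restrict it to $(\CC^\times)^A$.

 The covector $c$ is conormal to the orbit of $x$ exactly when $\sum c_ax_a\,a=0$, that is, when
 $c_ax_a=\langle b_a,y\rangle$ for some $y\in V$. Then $\sum x_a\,dc_a$ is the pullback of $y$ under the split
 surjection $\varphi\colon(\CC^\times)^A\to T$, $c\mapsto\prod c_a^{b_a}$. By~\cite[Prop.~5.4.5]{KS}, the
 transform is locally the pullback under $\varphi$ of its restriction to a section. A shift $\calK$ of this
 restriction is perverse, and $\Ch(\calK)$ consists of the pairs $(\varphi(c),y)$.

 Let $\Gamma$ be the support of $x$. The forms vanishing at $y$ make up the flat $F=\{b_a\mid a\notin\Gamma\}$.
 Acting by the torus of $X_A$ changes neither $\varphi(c)$ nor $y$, so we may assume that $x_a=1$ for
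 $a\in\Gamma$. Then $c_a=\langle b_a,y\rangle$ for $a\in\Gamma$, and conormality puts no condition on the other
 $c_a$. So $\varphi(c)$ ranges over $T_F\cdot\psi_{B\sm F}(y)$, which gives both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
 Choose a basis of $\ZZ^d$ whose last vector is parallel to $b_H$. Then $H$ consists of the covectors with
 zero $d\zeta$-component. Let $X$ be the union of those $C_L$, with $L\not\subset H$ characteristic, that are
 hypersurfaces. One of them is $D_B$.

 Let $\theta$ lie outside the closed set on the right of the inclusion. We must show that
 $\theta\notin\cA(D_B)$. By Corollary~\ref{C:dichotomy} we may move $\theta$ slightly. We may thus assume that
 it avoids the prisms of the one-dimensional flats, which have codimension one. For every remaining
 component $C_L\neq D_B$ of $X$, either $L$ is obstructing or $F$ is dominant. In both cases
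 $\theta\notin\ccA{C_L}$, by the choice of $\theta$ and Corollary~\ref{C:dominant}. So $\theta\notin\pls(X)$,
 and $\theta$ lies in a box for $X$.

 The variety $C_H$ is invariant in the $\zeta$-direction, and its coamoeba lies in $\pls(D_B)$ by
 Corollary~\ref{C:dominant}. Hence it has no points over $\Omega$. For a flat $0\neq L\subsetneq H$, the proper
 subvariety $C_L$ is invariant under $T_F$, which has dimension at least two and contains the
 $\zeta$-direction. So it lies over a cylinder. Let $Z$ be the union of these cylinders.

 We check the hypotheses of Proposition~\ref{P:gap} for the sheaf of Lemma~\ref{L:sheaf}. Part~(2) of that
 lemma gives (ii). If a component of $\Ch(\calK)$ is conormal to a variety of codimension at least two, then
 each of its nonempty fibers meets $H\sm\{0\}$. By (ii), it has no points over $\Omega\sm Z$. Part~(1) now
 shows that, over $\Omega\sm Z$, all nonzero covectors in $\Ch(\calK)$ are based on $X$. This is (i). We
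 conclude that $\theta\notin\cA(D_B)$. The last assertion follows from Theorem~\ref{Th:prisms}.
\end{proof}

\begin{corollary}\label{C:criteria}
 Let $a\in A$, let $H$ be the hyperplane of $b_a$, and suppose that $b_H\neq0$. Then~\eqref{Eq:conj} holds
 under either of the following conditions.
 \begin{enumerate}
  \item The single chart $\{x\in X_A\mid x_a\neq0\}$ is smooth.
  \item Every nonempty balanced flat of rank at most $d-2$ contains $b_a$.
 \end{enumerate}
\end{corollary}

\begin{proof}
 Let $L\not\subset H$ be obstructing, so that $b_a\notin F$. Its face contains $a$, so its orbit lies in the
 chart, and (1) fails. By Lemma~\ref{L:fibers}, $F$ contains a nonempty balanced flat, and (2) fails.
\end{proof}

Condition (2) is empty if $B$ has no balanced subsets other than $\emptyset$ and $B$. It is also empty for
$d=3$ after the reduction of Remark~\ref{R:normalize}. Applying Theorem~\ref{Th:prisms} twice, we see that
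for every nondefective $B$ with $d=4$ the phase limit set is a union of prisms over planar discriminant
coamoebas.

\subsection{Mixed discriminants}
Let $A_1,\dots,A_k\subset\ZZ^r$ be the supports of a system of Laurent polynomials, and let
$A=\bigcup_iA_i\times\{e_i\}\subset\ZZ^{r+k}$ be their \emph{Cayley configuration}, subject to the standing
assumptions of this section. Its Gale dual is a disjoint union of balanced sets $B_1,\dots,B_k$. The system
is \emph{linear in a variable} if there is a nonzero integer linear form $\ell$ on $\ZZ^r$ with
$\max_{A_i}\ell-\min_{A_i}\ell\leq1$ for every $i$.

\begin{theorem}\label{Th:mixed}
 Suppose that $A_1$ affinely spans $\RR^r$ and that the system is not linear in a variable.
 Then~\eqref{Eq:conj} holds.
\end{theorem}

In particular, one full-dimensional Newton polytope of lattice width at least two suffices, whatever the
other supports are.

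\begin{proof}
 The indicator function of a balanced subset of $B$ is given by an integer linear form on $A$. As the system
 is not linear in a variable, this form vanishes on $\ZZ^r$. So every balanced subset is a union of some of
 the $B_i$. Write $y_a=\langle b_a,y\rangle$. Since $A_1$ affinely spans,
 \begin{equation}\label{Eq:free}
   \text{the $y_a$ with $a\notin A_1$ are subject only to $\textstyle\sum_{a\in A_j}y_a=0$ for $j=2,\dots,k$.}
 \end{equation}
 If $B_1$ has rank one, then $D_B$ is a translate of the product of $D_{B_2},\dots,D_{B_k}$. These lie in
 independent subtori, so nondefectivity forces $k=2$. By~\eqref{Eq:free}, $B_2$ has no proper nonempty
 balanced subset, and Corollary~\ref{C:criteria}(2) and Remark~\ref{R:normalize} apply.

 Otherwise, let $H$ be the hyperplane of a vector in $B_1$. Its parallel class meets $B_1$ without
 containing it, so $b_H\neq0$. Let $L\not\subset H$ be a flat such that $F$ is not dominant and
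 $\Gamma=\{a\mid b_a\notin F\}$ is a face. By Theorem~\ref{Th:main}, it suffices to show that $\Gamma$ is not
 characteristic.

 Let $R_j\subset\CC^r$ be spanned by the differences of points of $A_j$. Let $R$ be spanned by the
 differences of points of $\Gamma$ lying in the same $A_i$. Take $y$ general and $v$ as in
 Lemma~\ref{L:fibers}. As $B_1\not\subset F$, we have $F\sm F^0=\bigcup_{j\in J'}B_j$ for a nonempty
 $J'\subset\{2,\dots,k\}$, and $v_a=\mu_jy_a$ on $A_j$ with $\mu_j\neq0$ for $j\in J'$. Put
 $\sigma_j=\sum_{a\in A_j}y_aa\in R_j$. Since $v$ is a relation on $A$ that vanishes on $F^0$, we get
 $\sum_{j\in J'}\mu_j\sigma_j\in R$. By~\eqref{Eq:free}, $(\sigma_j)_{j\in J'}$ is a general point of
 $\prod_{j\in J'}R_j$. So these subspaces have no system of representatives that is independent modulo $R$.
 By Rado's theorem~\cite{Ra}, there is a subset $J\subset J'$ with
 \begin{equation}\label{Eq:rado}
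    \dim\Bigl(R+\sum_{j\in J}R_j\Bigr)\Big/R\ <\ |J|\,.
 \end{equation}

 Let $Y$ be a smooth projective toric compactification of $(\CC^\times)^r$ on which the monomial maps
 $\phi_i\colon Y\to\PP(\CC^{A_i})$ are all regular. The total space $E\subset Y\times\CC^A$ of
 $\bigoplus_i\phi_i^*\mathcal O(-1)$ is smooth, and its projection $\rho\colon E\to X_A$ is proper and
 birational. By the decomposition theorem~\cite{BBD}, a shift of $\calI$ is a summand of $R\rho_*\CC_E$. So
 for each $(x,c)\in\Ch(\calI)$ the function $c\circ\rho$ has a critical point $(u,x)$ in
 $\rho^{-1}(x)$~\cite[Prop.~5.4.4]{KS}. Differentiating along the fibers of $E\to Y$ shows that each
 $\phi_i(u)$ is annihilated by $c|_{A_i}$.

 Let $x$ have support $\Gamma$. On $\rho^{-1}(x)$ the maps $\phi_i$ with $\Gamma\cap A_i\neq\emptyset$ are
 constant. So on its intersection with any torus orbit of $Y$, the characters in $R$ are defined and locally
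 constant. Hence the image of $\rho^{-1}(x)$ in $\prod_{j\in J}\PP(\CC^{A_j})$ has dimension at most the left
 side of~\eqref{Eq:rado}. General hyperplanes, one in each of the $|J|$ factors, have no common point on
 this image. But $c|_{A_j}$ for $j\in J$ is unconstrained on the conormal space of the orbit at $x$, since
 these $A_j$ miss $\Gamma$. Thus a general conormal covector is not in $\Ch(\calI)$, and $\Gamma$ is not
 characteristic.
\end{proof}

\begin{example}\label{Ex:cubic}
 Consider the system
 \[
   f_1=c_0+c_1z+c_2xz^2+c_3yz^3\,,\qquad f_2=c_4+c_5x+c_6y+c_7x^2y+c_8xy^2\,,
 \]
 for which $d=4$. Its mixed discriminant vanishes when the plane curve $f_2=0$ is tangent to the cuspidal
 curve over which $f_1$ has a double root in $z$. Transversally to the orbit of the face $A_2$, the variety
 $X_A$ is the cone over the twisted cubic. There $\calI$ is constant while the local Euler obstruction is
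 $-1$, so this face is characteristic, and the flat $B_1$ is obstructing. Theorem~\ref{Th:mixed} applies
 nevertheless: in its proof the corresponding hypersurface $C_L$ lies over a cylinder.\hfill$\diamond$
\end{example}

\subsection{Resultants}
If $B$ is a disjoint union of nonempty balanced sets $B_j$ of ranks $d_j$, then
$D_B\subset\overline{D_{B_1}\cdots D_{B_k}}$, and so $d-1\leq\sum_j(d_j-1)$. In the case of equality no
hypothesis on obstructing flats is needed.

\begin{theorem}\label{Th:product}
 If $\sum_j(d_j-1)=d-1$ and at least two of the $d_j$ exceed $1$, then~\eqref{Eq:conj} holds.
\end{theorem}

\begin{proof}
 By Remark~\ref{R:normalize} we may discard the $B_j$ of rank one. Counting dimensions shows that each
 $D_j:=D_{B_j}$ is a hypersurface in $T_{B_j}$ and that $D_B=\overline{D_1\cdots D_k}$. As
 $\sum d_j=d+k-1>d$, there are $\eta_j\in\ZZ B_j$, not all zero, with $\sum\eta_j=0$.

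 The sums $\theta=\sum\theta_j$ with $\theta_j\in\cA(D_j)$ are dense in $\ccA{D_B}$, so it suffices to show
 that they lie in $\pls(D_B)$. Suppose that $\eta_j\neq0$. Since $D_j$ is not invariant under a subtorus, its
 Newton polytope has an edge that is not orthogonal to $\eta_j$. The coamoeba of the corresponding initial
 variety is a union of cosets of a subtorus of codimension one, and it meets the circle
 $\theta_j+\RR\eta_j$. Hence there is a least $t\geq0$ for which some $\theta_j':=\theta_j+t\eta_j$ lies in
 $\pls(D_j)$, say for $j=1$. By Corollary~\ref{C:dichotomy}, $\theta'_j\in\ccA{D_j}$ for every $j$.

 Choose sequences in the $D_j$ whose arguments tend to the $\theta_j'$, the first of them leaving every
 compact set. After replacing the first by a subsequence that diverges fast enough, their product also
 leaves every compact set. Its argument tends to $\sum\theta'_j=\theta$.
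\end{proof}

The \emph{sparse resultant} of $r+1$ polynomials in $r$ variables is the discriminant of their Cayley
configuration~\cite{GKZ}.

\begin{corollary}\label{C:resultant}
 Equality~\eqref{Eq:conj} holds for every nondefective Cayley configuration with $k=r+1$ and $d\geq3$.
\end{corollary}

\begin{proof}
 Here $d_j\leq|A_j|-1$ and $\sum(|A_j|-2)=d-1$. So $d_j=|A_j|-1$ for all $j$, and $\sum(d_j-1)=d-1$. If two of
 the $d_j$ exceed $1$, use Theorem~\ref{Th:product}. Otherwise $D_B$ is a translate of one $D_{B_j}$, where
 $B_j$ consists of $d+1$ vectors of rank $d$. It has no proper nonempty balanced subset, so
 Corollary~\ref{C:criteria}(2) and Remark~\ref{R:normalize} apply.
\end{proof}

\begin{remark}\label{R:open}
 A counterexample to the conjecture, reduced as in Remark~\ref{R:normalize}, would have $d\geq4$ and at
 least two obstructing flats, with no hyperplane containing all of them. It would admit no decomposition as
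 in Theorem~\ref{Th:product}. Its coamoeba would contain an entire component of $\TT^d\sm\pls(D_B)$, and for
 every hyperplane $H$ this component would be covered by the prisms of the obstructing flats not contained
 in $H$. We do not know whether this can happen.\hfill$\diamond$
\end{remark}

\end{document}
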